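\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\mf}{\mathfrak}
\renewcommand{\gg}{{\mathfrak g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hh}{{\rm H}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Char}{Char}
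\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\title[Dual rigidity of nilpotent Lie groups]{Dual rigidity of nilpotent Lie groups among all locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip4pt

\begin{abstract}
We prove that a locally compact group whose primitive ideal space is homeomorphic to the unitary dual of a 1-connected nilpotent Lie group is itself a 1-connected nilpotent Lie group, of the same dimension. We deduce that products of Heisenberg groups, free two-step nilpotent Lie groups, and nilpotent Lie groups of dimension at most five are determined by their unitary duals among all locally compact groups. We also find two nilpotent Lie groups with homeomorphic duals whose $C^*$-algebras are not Morita equivalent.
\end{abstract}

\maketitle

\section{Introduction}

The topology of the unitary dual $\widehat G$ of a locally compact group $G$ records only the ideal lattice of $C^*(G)$, and it often says very little about the group. For instance, all infinite compact metrizable groups have homeomorphic duals. So in general the dual detects neither connectedness, nor dimension, nor commutativity, nor the property of being a Lie group.

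The work of I.~and D.~Belti\c t\u a shows that the $(2n+1)$-dimensional Heisenberg group $H_n$ behaves differently. By \cite[Thm.~1.2]{BB-JTA}, the groups $H_n\times\RR^k$ are determined by their duals among exponential Lie groups. By \cite{BB24}, $H_n$ is determined by its $C^*$-algebra among 1-connected Lie groups. The strongest result known to us is \cite[Thm.~1.1]{BB25}: a 1-connected Lie group $G$ with $\widehat G\simeq\widehat{H_n}$ is isomorphic to $H_n$. Its proof relies on the explicit shape of $\widehat{H_n}$ and on the representation theory of 1-connected Lie groups.

In this paper we allow $G$ to be any locally compact group, with no countability or type~I assumption, and we replace $H_n$ by any 1-connected nilpotent Lie group. We write $\Prim(G)$ for the primitive ideal space of the full group $C^*$-algebra.

\begin{theorem}\label{main}
Let $G$ be a locally compact group, $N$ a 1-connected nilpotent Lie group, and $\phi\colon\Prim(G)\to\widehat N$ a homeomorphism. Then $G$ is a 1-connected nilpotent Lie group, $\dim G=\dim N$, and $\phi$ preserves the dimensions of coadjoint orbits.
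\end{theorem}

The hypothesis holds whenever $\widehat G\simeq\widehat N$, since $\widehat G$ is then $T_0$ and so coincides with $\Prim(G)$.

\begin{theorem}\label{rigid}
In the setting of Theorem~\ref{main}, the topological groups $G$ and $N$ are isomorphic in each of the following cases:
\begin{enumerate}[{\rm(a)}]
\item $N=\RR^k\times H_{n_1}\times\cdots\times H_{n_r}$ with $k,r\ge0$;
\item $N$ is a free two-step nilpotent Lie group;
\item $\dim N\le5$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Each group in Theorem~\ref{rigid} is determined, among all locally compact groups, by the Morita equivalence class of its group $C^*$-algebra.
\end{corollary}

For the groups in (c), and for the 6-dimensional group in (b), this was proved among exponential Lie groups in \cite{BB-JTA}. Two examples show the limits of these results.

\noindent\textbf{Example A.} The full $C^*$-algebra cannot be replaced by the reduced one. The reduced $C^*$-algebra of the free group $F_2$ is simple \cite{Po75}, so that of $N\times F_2$ has primitive ideal space $\widehat N$.

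\noindent\textbf{Example B.} Theorem~\ref{rigid} does not extend to all $N$, by the 7-dimensional groups of \cite[Ex.~5.7]{BB25}. In Example~\ref{morita} we show that $C^*(G)$ and $C^*(N)$ need not even be Morita equivalent. This solves \cite[Problem~7.1]{BB25}.

The proof of Theorem~\ref{main} has three steps.
\begin{enumerate}[{Step} 1:]
\item $G$ is a connected Lie group and $\phi$ maps characters onto characters (Proposition~\ref{conn}).
\item $G$ is 1-connected and nilpotent (Proposition~\ref{nilp}).
\item The codimension of a coadjoint orbit can be read off from the cohomology of its punctured neighbourhoods in the dual (Proposition~\ref{dim}).
\end{enumerate}
For a single Heisenberg group, Steps 1 and 2 together with \cite[Thm.~1.2]{BB-JTA} already give Theorem~\ref{rigid}. The use of dilations and of the size of limit sets comes from \cite{BB-JTA} and \cite{BB25}. The main new point is that a dilation path, transported to $\Prim(G)$, cannot leave the duals of certain quotients of $G$.

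Section~\ref{sect:top} characterizes the set of characters of an exponential Lie group in topological terms. Sections~\ref{sect:gap} and~\ref{sect:haus} supply two tools, on perturbations of norm-continuous representations and on groups with Hausdorff primitive ideal space. The three steps occupy Sections~\ref{sect:conn}, \ref{sect:nilp} and~\ref{sect:dim}. Section~\ref{sect:two} treats two-step groups, and Section~\ref{sect:proof} completes the proofs and lists some open problems.

\subsection*{General notation and terminology}
A 1-connected group is one that is connected and simply connected. The identity component of $G$ is $G_0$, and Lie algebras are denoted by Gothic letters. Compact sets need not be Hausdorff. Representations are unitary and strongly continuous, $\prec$ denotes weak containment, and an irreducible representation also stands for its kernel in $\Prim(G)$. The closed set of one-dimensional representations is $\Char(G)$. We use the following standard facts; see \cite[\S3.3]{Di77} and \cite[App.~A]{RW98}.
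\begin{enumerate}[(F1)]
\item For $a\in C^*(G)$ the function $\pi\mapsto\|\pi(a)\|$ is lower semicontinuous on $\Prim(G)$, and $\{\pi\mid\|\pi(a)\|\ge c\}$ is compact for $c>0$. The function is continuous if $\Prim(G)$ is Hausdorff.
\item The central multipliers of $C^*(G)$ are the bounded continuous functions on $\Prim(G)$ (Dauns--Hofmann).
\item If $P$ is a closed normal subgroup, an irreducible representation with a nonzero $P$-fixed vector is trivial on $P$. Such representations form the closed set $\Prim(G/P)$, which determines $P$. This set is also open if $P$ is compact. Hence, if $\Prim(G)$ is connected, $G$ has no nontrivial compact normal subgroup.
\end{enumerate}
For an exponential Lie group $E$ we identify $\widehat E=\Prim(E)$ with the coadjoint orbit space $\mf e^*/E$ by the Kirillov--Bernat homeomorphism \cite{LL94}. The quotient map $q\colon\mf e^*\to\widehat E$ is continuous and open, so $\widehat E$ is connected, and $\Char(E)=[\mf e,\mf e]^\perp$. Juxtaposition denotes the coadjoint actions of $E$ and $\mf e$.

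\section{Stable sets and thin sets}\label{sect:top}

In this section we introduce two topological properties which together single out the set of characters of an exponential Lie group. The first is modelled on Fell's topology on closed sets \cite{Fe62a}.

\begin{definition}
Let $X$ be a topological space. A continuous path $\gamma\colon[0,1]\to X$ is \emph{strict} if, whenever $t_n\to t$, every cluster point of $(\gamma(t_n))$ lies in $\overline{\{\gamma(t)\}}$. Let $Y\subseteq X$ be closed.
\begin{enumerate}[{\rm(i)}]
\item $Y$ is \emph{stable} if it contains every strict path that starts in $Y$.
\item $Y$ is \emph{thin} if a closed, connected, Hausdorff set $D\subseteq Y$ is compact whenever some sequence in $Y$ converges to every point of $D$.
\end{enumerate}
\end{definition}

\begin{remark}\label{strict}
Since $Y$ is closed, it is stable as soon as every strict path starting in $Y$ stays in $Y$ for small $t$.

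If $(\pi_t)$ is a strict path in $\Prim(G)$ and $a\in C^*(G)$, then $t\mapsto\|\pi_t(a)\|$ is continuous. Indeed, it is lower semicontinuous. If $t_n\to t$ and $\|\pi_{t_n}(a)\|\ge c>0$, then (F1) gives a cluster point $\sigma$ with $\|\sigma(a)\|\ge c$. As $\sigma\prec\pi_t$, we get $\|\pi_t(a)\|\ge c$.
\end{remark}

\begin{proposition}\label{top}
Let $E$ be an exponential Lie group and $Y\subseteq\widehat E$ a nonempty closed set.
\begin{enumerate}[{\rm(i)}]
\item If $Y$ is stable and thin, then $Y=\Char(E)$.
\item Every isolated point of $Y\cap\Char(E)$ is isolated in $Y$.
\end{enumerate}
\end{proposition}

Fix $E$-invariant subspaces $[\mf e,\mf e]^\perp=W_0\subset W_1\subset\cdots\subset W_m=\mf e^*$ with irreducible quotients. The following lemma is related to \cite[Lemma~3.2]{BB-JTA}.

\begin{lemma}\label{continuum}
Let $j\ge1$ and $\xi_n\in W_j\setminus W_{j-1}$ with $\xi_n\to0$. There is a closed, connected, unbounded set $C\subseteq W_{j-1}$ with $0\in C$ such that a subsequence of $(q(\xi_n))$ converges to every point of $q(C)$.
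\end{lemma}

\begin{proof}
Let $\xi\in W_j\setminus W_{j-1}$. We claim that $E\xi\cap(\xi+W_{j-1})$ contains an unbounded connected set through $\xi$.

If $E$ acts trivially on $W_j/W_{j-1}$, take the whole orbit. If it were bounded, each $x\in\mf e$ would act on its span semisimply with purely imaginary eigenvalues. These vanish because $E$ is exponential, and we would get $\xi\in W_0$.

Otherwise, by irreducibility, $y\xi\notin W_{j-1}$ for some $y\in\mf e$. Choose $x\in W_{j-1}^\perp$ with $\langle y\xi,x\rangle\ne0$, so that $x\xi\ne0$. By Lie's theorem $[\mf e,\mf e]\xi\subseteq W_{j-1}$, hence $x\xi\in W_0$. Thus $\exp(\RR x)\xi=\xi+\RR\,x\xi$, and the claim follows.

Let $C_n$ be the closure of such a set for $\xi_n$ in the sphere $\mf e^*\cup\{\infty\}$. A subsequence of $(C_n)$ converges in the Hausdorff metric to a continuum $C_\infty\subseteq W_{j-1}\cup\{\infty\}$ containing $0$ and $\infty$. By the boundary bumping theorem, the component $C$ of $0$ in $C_\infty\setminus\{\infty\}$ is unbounded. Along the subsequence, every point of $C$ is a limit of points of $E\xi_n$.
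\end{proof}

\begin{proof}[Proof of Proposition~\ref{top}]
Put $F=q^{-1}(Y)$.

(i) Let $s_n\to s>0$, and let $q(\eta)$ be a cluster point of $(q(s_n\xi))$. Since $q$ is open, along a subsequence $s_ng_n\xi\to\eta$ for some $g_n\in E$. Then $sg_n\xi\to\eta$, so $q(\eta)\in\overline{\{q(s\xi)\}}$. Thus the paths $t\mapsto q(e^{ct}\xi)$ are strict for all $c\in\RR$. It follows that $F$ is a closed cone, and $0\in F$. All paths in the closed Hausdorff set $\Char(E)$ are strict, so $W_0\subseteq F$.

Suppose $F\neq W_0$. Take the least $j$ for which there is $\xi\in(F\cap W_j)\setminus W_0$, and apply Lemma~\ref{continuum} to $\xi_n=\xi/n$. The resulting set $C$ lies in $F\cap W_{j-1}=W_0$. So $q(C)$ is closed, connected, Hausdorff and noncompact, which contradicts thinness.

(ii) Translations by $W_0$ commute with $E$, so we may assume that the point is $0$. If $0$ is isolated in $F\cap W_{j-1}$, then it is isolated in $F\cap W_j$ by Lemma~\ref{continuum}. By induction it is isolated in $F$, and hence in $Y$.
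\end{proof}

\section{Perturbations of norm-continuous representations}\label{sect:gap}

The lemma in this section will be used to verify stability. For a connected Lie group $L$, let $\mf j$ be the smallest ideal such that $\mf l/\mf j$ is a compact Lie algebra. Let $J(L)$ be the closure of the corresponding integral subgroup. It is invariant under all automorphisms of $L$ and contained in $\overline{[L,L]}$. The group $L/J(L)$ is the direct product of a vector group and a compact connected group \cite[\S12.1]{HN12}.

\begin{lemma}\label{gap}
Let $\rho_t$, $t\in[0,1]$, be representations of $L$ such that $\|\rho_t(a)\|\to\|\rho_0(a)\|$ as $t\to0$, for all $a\in C^*(L)$. If $\rho_0$ is nonzero and norm-continuous, then $\rho_t$ has a nonzero $J(L)$-fixed vector for all small $t$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_d$ be a basis of $\mf l$, and let $\Delta_t$ be the closure of $-\sum_j{\rm d}\rho_t(X_j)^2$. By Nelson's results \cite{Ne59} (see also \cite{Ro91}), $\Delta_t$ is positive and self-adjoint, and the smooth vectors are those in the domain of all its powers. Moreover $e^{-\Delta_t}=\rho_t(h)$, where $h\in L^1(L)$ is the heat kernel. So for each $f\in C_c([0,\infty))$ there is $a\in C^*(L)$ with $f(\Delta_t)=\rho_t(a)$ for all $t$.

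The spectrum of $\Delta_0$ lies in some interval $[0,c)$. Given $R>c$, it follows that for small $t$ the spectrum of $\Delta_t$ meets $[0,c)$ and misses $[c,R]$. Fix such a $t$, drop it from the notation, and write $X_j$ for ${\rm d}\rho(X_j)$. Let $p\neq0$ be the spectral projection of $\Delta$ for $[0,c]$, and put
\[
S=\Delta^{-1}(1-p),\qquad T_j=(1-p)X_jp.
\]
The range of $p$ consists of smooth vectors, $S$ preserves smooth vectors, and $\|S\|\le R^{-1}$. For smooth $v$ we have $\|X_kv\|^2\le\langle\Delta v,v\rangle$. Hence $\|X_kp\|\le\sqrt c$ and $\|X_kSv\|\le R^{-1/2}\|v\|$. Taking adjoints gives $\|SX_kv\|\le R^{-1/2}\|v\|$.

In the enveloping algebra, $[\Delta,X_j]=\sum_{k,l}c_{jkl}X_kX_l$ with constants depending only on the basis. Therefore
\[
T_j=S\Delta X_jp=ST_j\Delta p+\sum_{k,l}c_{jkl}\bigl(SX_kT_l+ST_kX_lp\bigr).
\]
With $\mu=\max_j\|T_j\|<\infty$ and $C=\max_j\sum_{k,l}|c_{jkl}|$, we obtain
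\[
\mu\le\bigl(cR^{-1}+CR^{-1/2}+C\sqrt c\,R^{-1}\bigr)\mu .
\]
If $R$ was chosen large enough, then $\mu=0$. So $\mf l$ acts on the range of $p$ by bounded operators, and this range is $L$-invariant. The seminorm $X\mapsto\|Xp\|$ on $\mf l$ is invariant under the adjoint action. The quotient of $\mf l$ by its kernel is thus a compact Lie algebra, an observation that goes back to \cite{Si52}. Hence $J(L)$ acts trivially on the range of $p$.
\end{proof}

\section{Groups with Hausdorff primitive ideal space}\label{sect:haus}

Here we prove the following fact. For second countable groups of type~I it can be deduced from \cite{Li73}. We assume neither type~I nor amenability.

\begin{proposition}\label{haus}
Let $G$ be a locally compact group with an open normal subgroup $V\simeq\RR^k$ that carries a conjugation-invariant Euclidean norm. If $\Prim(G)$ is connected and Hausdorff, then $G$ is abelian.
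\end{proposition}

We first consider discrete groups.

\begin{lemma}\label{discrete}
Let $\Gamma$ be a discrete group such that $\Prim(\Gamma)$ is Hausdorff, and let $\Lambda$ be a normal subgroup.
\begin{enumerate}[{\rm(i)}]
\item If $\Lambda$ is amenable, every $g\in\Lambda$ has finitely many conjugates in $\Gamma$.
\item If $\Lambda$ is the normal closure in $\Gamma$ of a finite set, then so is $M=[\Lambda,\Lambda]$, and $M/[M,M]$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\lambda$ be the regular representation. Amenability gives $\Ind_\Lambda^\Gamma1\prec\lambda$, so there is an irreducible $\pi_0\prec\lambda$ with $\pi_0(g)=1$. By (F1) and (F2) there is a central $z\in C^*(\Gamma)$ with $\pi_0(z)=1$, and with $\pi(z)=0$ whenever $\|\pi(g)-1\|\ge1$. Then $z^*(h+h^{-1}-1)z\ge0$ for every conjugate $h$ of $g$. The vector $\zeta=\lambda(z)\delta_1$ is nonzero and satisfies $2\operatorname{Re}\langle\lambda(h)\zeta,\zeta\rangle\ge\|\zeta\|^2$. Coefficients of $\lambda$ vanish at infinity, so there are finitely many such $h$.

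(ii) Let $\Lambda$ be the normal closure of the finite set $F$. Apply (i) to the metabelian normal subgroup $\Lambda/[M,M]$ of $\Gamma/[M,M]$. This subgroup is then finitely generated with finite conjugacy classes, so its centre has finite index. By Schur's theorem its commutator subgroup $M/[M,M]$ is finite.

For $g\in F$ choose conjugates $g=g_1,\dots,g_m$ that represent, without repetition, the conjugacy class of $g$ in $\Gamma/M$. The element $a=g_1+\dots+g_m$ is central in $C^*(\Gamma/M)$. By (F2) and Tietze's theorem there is a central $z\in C^*(\Gamma)$ such that $a-z$ vanishes in $C^*(\Gamma/M)$. That is, $a-z$ lies in the closed ideal generated by the elements $x-1$ with $x\in M$. So there is a subgroup $M'\subseteq M$, the normal closure of a finite set, such that $\|a-z\|<1/2$ in $C^*(\Gamma/M')$.

In that algebra $\|waw^{-1}-a\|<1$ for all $w\in\Gamma$. The coefficients are integers, so $waw^{-1}=a$. Thus every conjugate of $g$ is congruent to some $g_j$ modulo $M'$. Enlarging $M'$, we may assume this for all $g\in F$. Then $\Lambda/M'$ is finitely generated. Adding the commutators of its generators to $M'$, we obtain $M$.
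\end{proof}

\begin{proof}[Proof of Proposition~\ref{haus}]
Step 1: The function $\pi\mapsto\|\pi(g)-1\|$ is continuous for every $g\in G$.

The radial functions in $C_0(V^*)=C^*(V)\subseteq C^*(G)$ are central. So for irreducible $\pi$ the spectrum of $\pi|_V$ lies in a sphere, whose radius depends continuously on $\pi$. Hence every point of $\Prim(G)$ has a neighbourhood on which $\pi(f)=1$ for some fixed $f\in C^*(V)$. Now apply (F1) to $(g-1)f$.

Step 2: The group $\Gamma=G/V$ is abelian.

Let $\Lambda\subseteq\Gamma$ be the normal closure of two elements, and let $M=[\Lambda,\Lambda]$. We show that $M$ is trivial. By Lemma~\ref{discrete}, $n=|M/[M,M]|$ is finite, and there is a finite set $F\subseteq G$ whose image normally generates $M$. Let $M_F$ be the abstract normal closure of $F$, and let $\widetilde M=M_FV$ be the preimage of $M$.

Write $V=V_0\oplus V_1$, where $V_0$ is the space of $M$-fixed vectors and $V_1=V_0^\perp=\sum_{m\in M}(m-1)V_1$. Since $M_F$ is normal, it contains $V_1$, and therefore $V_1\subseteq[M_F,M_F]$. Also $\widetilde M=M_FV_0$ with $V_0$ central in $\widetilde M$. So $[M_F,M_F]=[\widetilde M,\widetilde M]$, however the lifts in $F$ are chosen. For $x\in F$ we have $x^n\in[\widetilde M,\widetilde M]V_0$. Multiplying $x$ by a suitable element of $V_0$, we arrange that
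\begin{equation}\label{power}
x^n\in[M_F,M_F]\quad\text{for all }x\in F.
\end{equation}

Put $\eps(\pi)=\max_{x\in F}\|\pi(x)-1\|$. For $y\in M_F$ we have $\|\pi(y)-1\|\le C_y\eps(\pi)$ with $C_y$ independent of $\pi$. Unitaries satisfy the classical estimate $\|uvu^{-1}v^{-1}-1\|\le2\|u-1\|\|v-1\|$. So \eqref{power} gives $\|\pi(x)^n-1\|\le C\eps(\pi)^2$ for some constant $C>0$. On the other hand, $\|u^n-1\|\ge\|u-1\|$ for a unitary $u$ with $\|u-1\|\le1/n$. Hence either $\eps(\pi)=0$ or $\eps(\pi)\ge\min(1/n,1/C)$. The function $\eps$ is continuous on a connected space and vanishes at the trivial representation, so $\eps=0$. Thus $F\subseteq\{1\}$ and $M$ is trivial.

Step 3: The group $G$ is abelian.

Let $g\in G$ and $\xi\in V^*$. We have $\Ind_V^Ge^{i\xi/n}\to\Ind_V^G1$ by continuity of induction \cite{Fe62b}, and $1\prec\Ind_V^G1$ by Step 2. So by Step 1 there are $n\ge1$ and an irreducible $\pi\prec\Ind_V^Ge^{i\xi/n}$ with
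\begin{equation}\label{near}
\|\pi(g)-1\|<1.
\end{equation}
The spectrum of $\pi|_V$ lies in $\frac1n\overline{G\xi}$. Since $\Gamma$ is abelian and acts isometrically, $|g\eta-\eta|=|g\xi-\xi|/n$ for every $\eta$ in this spectrum. If $g\xi\ne\xi$, then $\pi(g)$ maps some nonzero spectral subspace to an orthogonal one, contrary to \eqref{near}. Hence $V$ is central.

Finally, suppose that $v=hgh^{-1}g^{-1}\in V$ is nontrivial, and choose $\xi$ with $\xi(v)=1$. Then $\pi(g)$ is unitarily equivalent to $e^{i/n}\pi(g)$. Its spectrum is therefore all of $\TT$, again contrary to \eqref{near}.
\end{proof}

\section{Reduction to connected Lie groups}\label{sect:conn}

This section carries out Step 1. The argument applies to all exponential Lie groups.

\begin{proposition}\label{conn}
Let $G$ be a locally compact group, $E$ an exponential Lie group, and $\phi\colon\Prim(G)\to\widehat E$ a homeomorphism. Then $G$ is a connected Lie group, $G/J(G)$ is a vector group, and $\phi(\Char(G))=\Char(E)$.
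\end{proposition}

By (F3), $G$ has no nontrivial compact normal subgroup. This is all that is needed for the following construction and for the two lemmas below.

By the Gleason--Yamabe theorem \cite{MZ55}, some open subgroup of $G$ has a compact normal subgroup $K$ with Lie quotient. The largest compact normal subgroup of $G_0$ is normal in $G$, hence trivial, and so $K\cap G_0=\{1\}$. It follows that $G_0$ is a Lie group and that
\[
H:=G_0K\simeq G_0\times K
\]
is open in $G$. For $\sigma\in\widehat K$ let $p_\sigma\in C^*(K)$ be the corresponding central projection. Since $H$ is open, $a\otimes p_\sigma$ defines an element of $C^*(G)$ for every $a\in C^*(G_0)$.

For $g\in G$ the group $K_g:=K\cap gKg^{-1}$ is open in $K$. Indeed, $K\cap gHg^{-1}$ is open in $K$, and it is a compact subgroup of $G_0\times gKg^{-1}$ that centralizes $G_0$. Its projection to $G_0$ is compact and central, hence trivial.

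Put $J=J(G_0)$ and write $G_0/J=V\times C_0$, with $V$ a vector group and $C_0$ compact. The group $G$ acts linearly on $V^*=\Hom(G_0,\RR)$. Let $W\subseteq V^*$ be the subspace of vectors with bounded orbit, equipped with a $G$-invariant Euclidean norm. Put $W^\perp=\bigcap_{\xi\in W}\ker\xi\subseteq G_0$. Let $P$ be the closed normal subgroup of $G$ generated by $W^\perp$ and $K$.

\begin{lemma}\label{first}
The subset $\Prim(G/P)$ of $\Prim(G)$ is thin and stable.
\end{lemma}

\begin{proof}
Let $\pi$ be irreducible and trivial on $W^\perp$. Then $\pi|_{G_0}$ is given by a spectral measure on $W$. Radial functions commute with $\pi(G)$, so this measure is carried by a sphere, of radius $r(\pi)$ say. In particular, $\pi|_{G_0}$ is norm-continuous.

Given $f\in C_0([0,\infty))$, choose $a\in C^*(G_0)$ with image $f(|\cdot|)$ in $C_0(W)$. Then $\pi(a\otimes p_1)=f(r(\pi))1$ on $\Prim(G/P)$. By (F1) and (F2), $r$ is continuous on $\Prim(G/P)$ and has compact level sets. All limits of a sequence lie in one level set, so $\Prim(G/P)$ is thin.

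Now let $(\pi_t)$ be a strict path with $\pi_0$ trivial on $P$.

Step 1: $\pi_t$ is trivial on $J$ for small $t$.

Let $\rho_t$ be the representation of $G_0$ on the $K$-fixed vectors of $\pi_t$. By Remark~\ref{strict}, $\|\rho_t(a)\|=\|\pi_t(a\otimes p_1)\|$ is continuous in $t$. Apply Lemma~\ref{gap} and (F3).

Step 2: $\pi_t$ is trivial on $W^\perp$, and $r(\pi_t)$ is bounded, for small $t$.

Put $C=C_0\times K$, so that $H/J=V\times C$. Let $\Sigma_t\subseteq V^*\times\widehat C$ be the support of $\pi_t|_H$. By Remark~\ref{strict}, an open set that meets $\Sigma_0$ meets $\Sigma_t$ for small $t$, and a compact set that misses $\Sigma_0$ misses $\Sigma_t$ for small $t$. Choose an open ball $B\subseteq V^*$ with $\Sigma_0\subseteq B\times\{1\}$. The set
\[
S_t=\{\xi\in B\mid(\xi,1)\in\Sigma_t\}
\]
is nonempty for small $t$.

Fix $g\in G$. Let $\Phi\subseteq\widehat C$ be the finite set of representations that are trivial on $C_0$ and have a nonzero $K_g$-fixed vector. If $\xi\in S_t$, then conjugation by $g$ shows that $e^{ig\xi}$ is weakly contained in the representation of $G_0$ on the $K_g$-fixed vectors of $\pi_t$. So $(g\xi,\tau)\in\Sigma_t$ for some $\tau\in\Phi$. The compact set $(g\overline B\times\Phi)\setminus(B\times\{1\})$ misses $\Sigma_0$. Hence there is $\eps(g)>0$ such that
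\begin{equation}\label{invariant}
gS_t\subseteq S_t\quad\text{for }t\le\eps(g).
\end{equation}

For small $\eps>0$, the span $W'$ of $\bigcup_{t\le\eps}S_t$ does not depend on $\eps$. By \eqref{invariant}, every finitely generated subgroup of $G$ preserves a bounded spanning subset of $W'$, and therefore an inner product on $W'$. Choose such a subgroup whose space of invariant symmetric bilinear forms on $W'$ has least dimension. All these forms are then $G$-invariant. So $G$ preserves an inner product on $W'$, and $W'\subseteq W$.

Thus for small $t$ the spectral subspace of $B\times\{1\}$ is nonzero and fixed by the normal subgroup $W^\perp$. By (F3), $\pi_t$ is trivial on $W^\perp$. Also $r(\pi_t)=|\xi|$ for some $\xi\in B\cap W$.

Step 3: $\pi_t$ is trivial on $K$ for small $t$.

By Step 2 there are $\eps>0$ and $a\in C^*(G_0)$ with $\pi_t(a)=1$ for $t\le\eps$. Let $\sigma\in\widehat K$ be nontrivial. On $[0,\eps]$ the function $\|\pi_t(p_\sigma)\|=\|\pi_t(a\otimes p_\sigma)\|$ is continuous, takes values in $\{0,1\}$, and vanishes at $0$. It therefore vanishes on $[0,\eps]$, and $\eps$ does not depend on $\sigma$.
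\end{proof}

\begin{lemma}\label{second}
If $G$ is generated by $G_0$ and its centralizer, then $\Prim(G/J)$ is thin and stable.
\end{lemma}

\begin{proof}
The centre of $C^*(G_0/J)$ is $C_0(V^*\times\widehat{C_0})$, and by hypothesis it acts by central multipliers of $C^*(G/J)$. So for $\pi\in\Prim(G/J)$ the restriction $\pi|_{G_0}$ is a multiple of a finite-dimensional representation $\kappa(\pi)\in V^*\times\widehat{C_0}$, and $\kappa$ is continuous.

Let $(\pi_t)$ be a strict path with $\pi_0\in\Prim(G/J)$, and choose $\sigma\in\widehat K$ with $\pi_0(p_\sigma)\ne0$. Lemma~\ref{gap} applies to the representations of $G_0$ on the ranges of $\pi_t(p_\sigma)$. With (F3), this proves stability.

Let $D\ne\emptyset$ be a closed, connected, Hausdorff set of limits of a sequence in $\Prim(G/J)$. Then $\kappa$ is constant on $D$, so there is $a\in C^*(G_0)$ with $\pi(a)=1$ for all $\pi\in D$. By (F1) applied to $a\otimes p_\sigma$, each set $\{\pi\in D\mid\pi(p_\sigma)\ne0\}$ is compact and open in $D$, hence also closed. One of these sets is nonempty and therefore equals $D$. So $D$ is compact.
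\end{proof}

\begin{proof}[Proof of Proposition~\ref{conn}]
Put $Z=\phi^{-1}(\Char(E))$, which is homeomorphic to some $\RR^a$. By Lemma~\ref{first} and Proposition~\ref{top}(i), $\Prim(G/P)=Z$.

The image of $G_0$ in $G/P$ equals that of $H$, so it is open. It is a quotient of the vector group $G_0/W^\perp=W^*$. Its maximal torus is normal in $G/P$, hence trivial by (F3). So it is the quotient of $W^*$ by an invariant subspace, and it has an invariant Euclidean norm. By Proposition~\ref{haus}, $G/P$ is abelian. Its dual group is homeomorphic to $\RR^a$, so $G/P\simeq\RR^a$.

The subgroup generated by $G_0$ and its centralizer is normal and contains $H$. It is thus open and contains $P$. Since $G/P$ is connected, this subgroup is $G$. Lemma~\ref{second} and Proposition~\ref{top}(i) now give $\Prim(G/J)=Z$, so $J=P$. Both $J$ and $G/J\simeq\RR^a$ are connected, hence $G=G_0$. Finally, $J=\overline{[G,G]}$, so $Z=\Char(G)$.
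\end{proof}

\section{Reduction to nilpotent Lie groups}\label{sect:nilp}

We now carry out Step 2. The passage to a minimal non-nilpotent quotient is similar to the reduction in \cite[\S3]{BB24}.

\begin{proposition}\label{nilp}
In the setting of Proposition~\ref{conn}, the group $G$ is 1-connected and solvable. If $E$ is nilpotent, then so is $G$.
\end{proposition}

\begin{proof}
Let $Q$ be a quotient of $G$ such that $\Char(Q)$ is discrete. By Propositions~\ref{conn} and~\ref{top}(ii), the trivial representation is isolated in $\Prim(Q)$. Thus
\begin{equation}\label{T}
\text{every quotient of $G$ with discrete character group has property (T).}
\end{equation}

Step 1: $G$ is solvable.

Suppose that $\mf s$ is a simple factor of a Levi subalgebra of $\gg$. Its adjoint group is a quotient of $G$. This group is noncompact because $G/J(G)$ is abelian, and it has property (T) by \eqref{T}. A perfect central extension of a group with property (T) again has property (T) \cite[Thm.~1.7.11]{BHV08}. So the 1-connected group $S$ with Lie algebra $\mf s$ has property (T). Let $S\to G$ integrate the inclusion $\mf s\subseteq\gg$.

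Let $x$ be the semisimple element of an $\mf{sl}_2(\RR)$-triple in $\mf s$. The eigenspaces of $\ad x$ in $\gg$ for nonzero eigenvalues generate a subalgebra $\mf l$. This is an ideal, and it contains $\mf s$. By Mautner's lemma \cite[\S1.4]{BHV08}, every $S$-fixed vector in a representation of $G$ is fixed by the normal subgroup $\langle\exp\mf l\rangle$. So an irreducible representation of $G$ is either trivial on $S$ or has no nonzero $S$-fixed vector. Those of the first kind form a nonempty closed set, which is open by property (T). By connectedness it is all of $\Prim(G)$, which is absurd.

Step 2: $G$ is simply connected.

Since $G/\overline{[G,G]}$ is a vector group, every compact subgroup of $G$ lies in the connected nilpotent Lie group $\overline{[G,G]}$. The latter has a largest compact subgroup, which is normal in $G$ and hence trivial. So $G$ is contractible.

Step 3: If $E$ is nilpotent, then $G$ is nilpotent.

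Suppose not, and let $\mf q$ be a non-nilpotent quotient of $\gg$ of least dimension. Let $\mf a$ be a minimal ideal of $\mf q$. Then $\mf q/\mf a$ is nilpotent, so $\mf a$ is not central. By Lie's theorem, $\mf a\simeq\KK\in\{\RR,\CC\}$, with $\mf q$ acting through a nonzero homomorphism $\alpha\colon\mf q\to\KK$. Choose $x$ with $\alpha(x)\ne0$. The generalized kernel $\mf b$ of $\ad x$ is a subalgebra complementary to $\mf a$. The ideal $\mf b\cap\ker\alpha$ is zero by minimality of $\mf q$. Hence $G$ has a quotient $Q=\KK\rtimes B$, where $B=\exp\alpha(\mf b)$ is a nontrivial closed connected subgroup of $\KK^\times$.

If $B=\TT$, then $\Char(Q)$ is discrete while $Q$ is amenable and noncompact. This contradicts \eqref{T}. Otherwise, take a nontrivial character $\chi$ of $\KK$. Its stabilizer in $B$ is trivial and its orbit accumulates at the trivial character. So $\pi=\Ind_\KK^Q\chi$ is irreducible, and $1\prec\Ind_\KK^Q1\prec\pi$. Then $\Prim(G)$ is not $T_1$, whereas the coadjoint orbits of the nilpotent group $E$ are closed.
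\end{proof}

\section{Topological invariance of the dimensions of coadjoint orbits}\label{sect:dim}

This section carries out Step 3.

\begin{proposition}\label{dim}
Let $G$ and $N$ be 1-connected nilpotent Lie groups and $\phi\colon\widehat G\to\widehat N$ a homeomorphism. Then $\dim G=\dim N$, and $\dim\phi(\Oc)=\dim\Oc$ for every coadjoint orbit $\Oc$.
\end{proposition}

We write $\Hh^k$ for sheaf cohomology with constant coefficients $\ZZ$. In the next two lemmas, $\Oc\subseteq\mf n^*$ is a coadjoint orbit of codimension $c\ge1$.

\begin{lemma}\label{lower}
For every open neighbourhood $\Omega$ of $\Oc$ in $\widehat N$ we have $\Hh^{c-1}(\Omega\setminus\{\Oc\})\ne0$.
\end{lemma}

\begin{proof}
Choose a basis of $\mf n$ whose initial segments span ideals $\mf n_j$, and let $\eta_j$ be the corresponding coordinates on $\mf n^*$. By the Chevalley--Rosenlicht theorem \cite[Thm.~3.1.4]{CG90}, there are $j_1<\dots<j_c$ such that $\Oc$ is defined by equations $\eta_{j_k}=P_k(\eta_1,\dots,\eta_{j_k-1})$, $k=1,\dots,c$, with polynomials $P_k$.

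Let $M_i$ be the set defined by the first $c-i$ equations. It is invariant, since for $i<c$ it is the preimage of the projection of $\Oc$ to $\mf n_{j_{c-i}}^*$. A triangular change of variables turns $\Oc=M_0\subset\dots\subset M_c=\mf n^*$ into a flag of linear subspaces. So $M_{i+1}$ is the union of two closed half-spaces meeting in $M_i$. They are invariant because $N$ is connected.

Let $u_1\in\Hh^0(q(M_1\setminus\Oc))$ be the indicator function of one of the two halves. For $i\ge1$, the half-spaces give a closed cover of $q(M_{i+1}\setminus\Oc)$. Let $u_{i+1}\in\Hh^i(q(M_{i+1}\setminus\Oc))$ be the image of $u_i$ under its Mayer--Vietoris connecting map. By naturality, $q^*u_c$ generates the reduced cohomology of $\mf n^*\setminus\Oc$, which is homotopy equivalent to $S^{c-1}$. The set $q^{-1}(\Omega)\setminus\Oc$ contains a small sphere linking $\Oc$. So $u_c$ restricts nontrivially to $\Omega\setminus\{\Oc\}$.
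\end{proof}

For the opposite bound we use standard semialgebraic geometry \cite{vdD98} and two further results.
\begin{enumerate}[(S1)]
\item The closure, in the Hausdorff metric, of a semialgebraic family of nonempty compact subsets of a sphere is again a semialgebraic family \cite{LS04}.
\item A semialgebraic set with a semialgebraic metric for which it is separable is semialgebraically homeomorphic to a semialgebraic set with the Euclidean topology \cite{Wa15}.
\end{enumerate}

\begin{lemma}\label{upper}
There is an open neighbourhood $\Omega$ of $\Oc$ in $\widehat N$ such that $\Hh^k(\Omega\setminus\{\Oc\})=0$ for all $k>c$.
\end{lemma}

\begin{proof}
Let $T_0$ be a small open $c$-dimensional affine ball, centred on $\Oc$ and transverse to it. The action map $N\times T_0\to\mf n^*$ is a submersion, so $q|_{T_0}$ is an open map. Put $\Omega=q(T_0)$, and identify $T_0$ semialgebraically with $\RR^c$.

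For $m\ge0$ the map $\tilde q={\rm id}\times q\colon\RR^m\times T_0\to\RR^m\times\Omega$ is continuous and open. Its fibres are closed and form a semialgebraic equivalence relation. Call $T\subseteq\RR^m\times T_0$ \emph{admissible} if it is semialgebraic and a union of fibres. Since $\tilde q$ is open, closures of admissible sets are admissible. We prove by induction on $d=\dim T$, for all $m$ at once, that
\begin{equation}\label{vanish}
\Hh^k(\tilde q(T))=0\quad\text{if $T$ is admissible and $k>d$.}
\end{equation}
The lemma is the case $T=T_0\setminus\Oc$. The induction starts with the empty set, for which $d=-1$.

Step 1: A Hausdorff open part.

Choose a semialgebraic map $r\colon T\to T$ that selects one point in each fibre. Let $U$ be the set of points of $T$ near which $T$ is locally closed and $r$ is continuous. It is open and dense in $T$, and admissible because $\tilde q$ is open. The map $\tilde q$ identifies the locally compact semialgebraic set $S=r(U)$ with $\tilde q(U)$.

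For $s\in S$ let $L_s=r^{-1}(s)\cup\{\infty\}$, a compact subset of the sphere $\RR^{m+c}\cup\{\infty\}$. Each function $s\mapsto\operatorname{dist}(\eta,L_s)$ is semialgebraic, so it is continuous on a dense open set. Letting $\eta$ run through a countable dense set and using Baire's theorem, we see that the continuity points of $s\mapsto L_s$ are dense. They form a semialgebraic set. After replacing $S$ by a dense open semialgebraic subset and $U$ by its preimage, we may thus assume that $s\mapsto L_s$ is continuous. It is then an embedding, since $r$ is continuous on $U$. The admissible set $T'=T\setminus U$ is closed and nowhere dense in $T$, so $\dim T'<d$.

Step 2: A compactification.

By (S1) and (S2), the closure of $\{L_s\mid s\in S\}$ is parametrized, homeomorphically and semialgebraically, by a compact semialgebraic set $S'$. It contains $S$ as a dense open subset. Triangulate $S'$ so that $S'\setminus S$ is a full subcomplex. A point of $S$ near this subcomplex is uniquely of the form $(1-t)x+ty$, where $0<t<1$, $x$ is in the subcomplex, and $y$ is in the complementary subcomplex. Here $(x,y)$ ranges over a compact polyhedron $B$.

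Adjoining a copy of $B$ at $t=0$, we obtain a compact semialgebraic set $\overline S=S\sqcup B$ in which $B$ has a collar. It maps continuously and semialgebraically to $S'$. So $(L_s)$ extends to a continuous semialgebraic family $(L_b)_{b\in\overline S}$. For $b\in B$ we have $L_b\cap U=\emptyset$, again because $r$ is continuous on $U$.

Step 3: The induction.

Put $I=\{(b,\eta)\in\overline S\times T\mid\eta\in L_b\}$ and $I'=I\cap(B\times T)$. Since $\tilde q$ is open, limits of fibres are unions of fibres, so these sets are admissible. The set $I\setminus I'\simeq U$ is dense in $I$, hence $\dim I'<d$.

The set $\tilde q(I)$ is closed in $\overline S\times\tilde q(T)$. So the projection $\tilde q(I)\to\tilde q(T)$ is proper and separated. It maps $\tilde q(I')$ into $\tilde q(T')$, and it is a homeomorphism between the complements. Proper base change gives
\begin{equation}\label{excision}
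\Hh^k(\tilde q(T),\tilde q(T'))\simeq\Hh^k(\tilde q(I),\tilde q(I')).
\end{equation}

Let $j\colon S\to\tilde q(I)$ be the open embedding onto the complement of $\tilde q(I')$. Let $(b,x)\in\tilde q(I')$, and let $O$ be a neighbourhood of $x$. By continuity of the family, $\tilde q(s)\in O$ for all $s\in S$ near $b$. Hence $j^{-1}(D\times O)=D\cap S$ for all small neighbourhoods $D$ of $b$. Thanks to the collar, $D\cap S$ can be taken contractible. Therefore $Rj_*\ZZ=\ZZ$, and $\Hh^k(\tilde q(I))=\Hh^k(S)=0$ for $k>d$.

By the induction hypothesis for $I'$, the groups in \eqref{excision} vanish for $k>d$. The induction hypothesis for $T'$ now gives \eqref{vanish}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dim}]
We may assume that the groups are nontrivial. Let $c$ and $c'$ be the codimensions of $\Oc$ and $\phi(\Oc)$. Lemmas~\ref{lower} and~\ref{upper} give $|c-c'|\le1$.

The dual of a 1-connected nilpotent Lie group has a dense open subset that is a manifold, of dimension equal to the least codimension of an orbit \cite[\S2.2]{BB-JTA}. So this least codimension is the same for $G$ and $N$. All orbits have even dimension, hence $c\equiv c'\pmod2$, and $c=c'$. Taking the largest codimension gives $\dim G=\dim N$, and the assertion on orbits follows.
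\end{proof}

\section{Two-step nilpotent Lie groups}\label{sect:two}

In this section all groups are 1-connected nilpotent Lie groups, and abelian groups count as two-step. By a \emph{limit set} we mean the nonempty set of limits of a sequence all of whose cluster points are limits. In $\widehat G$ these are the sets $q(F)$, where $F\neq\emptyset$ is a Kuratowski limit of a sequence of orbits.

Suppose that $N$ is two-step and $\xi\in\mf n^*$ restricts to $\lambda\in[\mf n,\mf n]^*$. The orbit of $\xi$ is then $\xi+R_\lambda$, where $R_\lambda\subseteq[\mf n,\mf n]^\perp$ is the range of the skew form $\omega_\lambda=\lambda([\cdot,\cdot])$ on $\mf n/[\mf n,\mf n]$. A nonempty limit of orbits has the form $\xi+R$ for a subspace $R$ with $R_\lambda\subseteq R\subseteq[\mf n,\mf n]^\perp$. So every limit set in $\widehat N$ is homeomorphic to a Euclidean space, and is either contained in $\Char(N)$ or disjoint from it.

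\begin{lemma}\label{step}
If $N$ is two-step and $\widehat G\simeq\widehat N$, then $G$ is two-step.
\end{lemma}

\begin{proof}
Let $\gg=\gg^1\supseteq\gg^2\supseteq\cdots$ be the lower central series. Put $W_0=(\gg^2)^\perp$ and $W_1=(\gg^3)^\perp$. Suppose $\gg^3\ne0$, and choose $\xi\in(\gg^4)^\perp\setminus W_1$. The space $\mf c=\{y\in\gg\mid y\xi\in W_0\}$ is a proper ideal containing $\gg^2$. If $\mf u$ is a linear complement, then $G=\exp\mf u\exp\mf c$, so
\[
\Oc:=G\xi=\{\xi+u\xi+\tfrac12u^2\xi+y\xi\mid u\in\mf u,\ y\in\mf c\},
\]
where $u^2\xi$ and $y\xi$ lie in $W_0$. Write $W_1=W_0\oplus U$ with $\mf u\xi\subseteq U$. Let $\theta$ be the linear involution of $\RR\xi\oplus W_1$ that equals $-1$ on $U$ and $1$ on $\RR\xi\oplus W_0$. It preserves $\Oc$. The orbit of $\eta+\chi$, with $\eta\in U$ and $\chi\in W_0$, is $\eta+\chi+\gg\eta$. So $\theta$ induces an involution of $q(W_1)$ whose fixed points are exactly the characters.

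Fix $u\in\mf u\setminus\{0\}$. The orbits $\Oc_n=\frac1n\Oc-\frac n2u^2\xi$ are $\theta$-invariant and contain $\frac1n\xi+u\xi$. A subsequence has a $\theta$-invariant limit set $L\subseteq q(W_1)$ containing $q(u\xi)$, which is not a character. Homeomorphisms preserve characters by Proposition~\ref{conn}. So $L$ contains no character and is homeomorphic to a Euclidean space. This is impossible, since every involution of a Euclidean space has a fixed point by Smith theory \cite[Ch.~III]{Br72}.
\end{proof}

\begin{lemma}\label{products}
If $N=\RR^k\times H_{n_1}\times\cdots\times H_{n_r}$ and $\phi\colon\widehat G\to\widehat N$ is a homeomorphism, then $G\simeq N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{step}, $G$ is two-step. By Proposition~\ref{dim}, the two character spaces have the same dimension $a$, and $\dim[\gg,\gg]=r$. For a two-step group, the set of $2d$-dimensional orbits is a vector bundle of rank $a-2d$ over the semialgebraic cone $\{\lambda\mid\dim R_\lambda=2d\}$.

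Let $e_1,\dots,e_r$ be the natural basis of $[\mf n,\mf n]^*$. The open ray through $e_j$ is a connected component of the cone for $d=n_j$. Let $\Omega_j$ be the bundle over this ray. By Proposition~\ref{dim}, $\phi^{-1}(\Omega_j)$ is the bundle over a component of the corresponding cone for $G$. That component is one-dimensional, so it is an open ray, through $\lambda_j$ say, and $\dim R_{\lambda_j}=2n_j$.

The limit sets of sequences in $\Omega_j$ that contain a character are exactly the cosets of $R_{e_j}$ in $\Char(N)$, and similarly for $G$. So $\phi$ maps cosets of $R_{\lambda_j}$ onto cosets of $R_{e_j}$. It therefore maps cosets of $\sum_jR_{\lambda_j}$ onto cosets of $\bigoplus_jR_{e_j}$. By invariance of dimension, the first sum is direct too. In particular the $\lambda_j$ are linearly independent, so they form a basis of $[\gg,\gg]^*$. Each $\omega_{\lambda_j}$ is a nondegenerate element of $\bigwedge^2R_{\lambda_j}$. Choosing symplectic bases gives $\gg\simeq\mf n$.
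\end{proof}

We now give two 10-dimensional two-step groups with homeomorphic duals whose $C^*$-algebras are not Morita equivalent.

\begin{example}\label{morita}
For $\lambda=(s,t)\in\RR^2$ consider the $4\times4$ matrices
\[
M_1(\lambda)=\begin{pmatrix}s&t\\0&s\end{pmatrix}\oplus\begin{pmatrix}t&s\\0&t\end{pmatrix},\qquad
M_2(\lambda)=(s)\oplus(t)\oplus\begin{pmatrix}s&-t\\t&s\end{pmatrix}.
\]
Their determinants are $s^2t^2$ and $st(s^2+t^2)$. Let $\gg_i=(\RR^4\oplus\RR^4)\oplus\RR^2$ be the two-step Lie algebra with
\[
\omega_\lambda((x,y),(x',y'))=x^\top M_i(\lambda)y'-x'^\top M_i(\lambda)y.
\]
In both cases $\omega_\lambda$ is nondegenerate if $st\ne0$. On each punctured axis its radical is a fixed plane, and these two planes meet in $0$. A linear automorphism of $\RR^8$ matching the two pairs of planes yields a linear isomorphism $\gg_1^*\to\gg_2^*$ that maps orbits onto orbits. Hence $\widehat{G_1}\simeq\widehat{G_2}$.

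For either group let $Z\simeq\RR^8$ be the set of characters. For a closed set $F$ let $A_F$ be the corresponding quotient of the group $C^*$-algebra. For $st\ne0$ let $\pi_\lambda$ be the representation attached to the 8-dimensional orbit over $\lambda$. Its image is the algebra $\Kc$ of compact operators on $L^2(\RR^4)$, and in the Schr\"odinger model $\pi_\lambda(a)$ is norm-continuous in $\lambda$. Consider the following property.
\begin{enumerate}
\item[$(+)$] There are a closed neighbourhood $F$ of $Z$ and $\beta\in K_0(A_F)$ such that $(\pi_\lambda)_*\beta>0$ in $K_0(\Kc)=\ZZ$ whenever $\pi_\lambda\in F$.
\end{enumerate}
By Proposition~\ref{dim}, a Morita equivalence would transfer $(+)$ from one group to the other. We show that $G_1$ has this property and $G_2$ does not.

The sets $F_\eps=\{|\lambda|\le\eps\}$ decrease to $Z$. So for every closed $F\supseteq Z$, continuity of $K$-theory gives
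\begin{equation}\label{limit}
\varinjlim_{\eps\to0}K_0(A_{F\cap F_\eps})=K_0(A_Z)\simeq\ZZ.
\end{equation}
Let $\sigma$ be the sign change of $s$ or of $t$. By inspection, $M_i(\sigma\lambda)=DM_i(\lambda)D'$ for diagonal matrices $D,D'$ with entries $\pm1$. So $\sigma$ is induced by an automorphism $\alpha$ of $G_i$ whose determinant on $Z$ is $\det M_i(\sigma\lambda)/\det M_i(\lambda)$. Thus $\alpha$ acts on $K_0(A_Z)$ by $1$ for $G_1$ and by $-1$ for $G_2$.

Suppose that $G_2$ has property $(+)$. On $F\cap\alpha F$ the class $\beta+\alpha_*\beta$ is positive at every $\pi_\lambda$, and it restricts to $0$ on $Z$. By \eqref{limit} it vanishes on a closed neighbourhood of $Z$. Such a neighbourhood contains some $\pi_\lambda$, a contradiction.

For $G_1$, use \eqref{limit} to lift a generator of $K_0(A_Z)$ to $\beta\in K_0(A_{F_\eps})$. After decreasing $\eps$, we may assume that both automorphisms $\alpha$ fix $\beta$. The integer $(\pi_\lambda)_*\beta$ is constant on each open quadrant of the disc $|\lambda|\le\eps$ by homotopy invariance. By symmetry it takes a single value $\nu$.

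It remains to see that $\nu\ne0$, since then $\beta$ or $-\beta$ satisfies $(+)$. The line $s=t$ corresponds to a quotient of $G_1$ isomorphic to $H_4$. Put $F'=F_\eps\cap\widehat{H_4}$. Then $C^*(H_4)$ is the mapping cone of the evaluation $A_{F'}\to\Kc\oplus\Kc$ at the two endpoints. As $\dim H_4=9$, Connes' Thom isomorphism \cite{Co81} gives $K_0(C^*(H_4))=0$. So this evaluation is injective on $K_0$. The restriction of $\beta$ to $F'\supseteq Z$ is nonzero, hence $\nu\ne0$.
\end{example}

\section{Proofs of the main theorems and open problems}\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{conn} and~\ref{nilp} with $E=N$, the group $G$ is a 1-connected nilpotent Lie group. Now apply Proposition~\ref{dim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
By Theorem~\ref{main}, $G$ is a 1-connected nilpotent Lie group. It shares with $N$ its dimension, the dimensions of its orbits, and the dimension $a$ of its space of characters.

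(a) This is Lemma~\ref{products}.

(b) By Lemma~\ref{step}, $\gg$ is two-step with $a$ generators. So it is a quotient of $\mf n$, and it has the same dimension.

(c) We use the classification in \cite{Di58}, with its notation. In each dimension at most $4$, the number $a$ determines the Lie algebra. In dimension $5$, the algebras with $a\ge4$ are covered by (a).

For $a=3$ there are three algebras: $\gg_{5,2}$, $\gg_{5,3}$ and $\gg_4\times\RR$. Only the first is two-step, and only the second has 4-dimensional orbits. So Lemma~\ref{step} and Theorem~\ref{main} separate them.

For $a=2$ there are $\gg_{5,4}$, $\gg_{5,5}$ and $\gg_{5,6}$, and only the last has 4-dimensional orbits. The algebra $\gg_{5,4}$ has brackets $[x,y]=t$, $[x,t]=z_1$, $[y,t]=z_2$. The functions $z_1$, $z_2$ and $t^2/2+xz_2-yz_1$ on its dual are invariant. Each joint level set contains at most two orbits of positive dimension, so a sequence has at most two limits that are not characters.

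For the filiform algebra $\gg_{5,5}=\RR^4\rtimes\RR$, the orbits of positive dimension correspond to the nonconstant real polynomials of degree at most $3$, modulo translation of the variable. The translates of $u(u-n)(u-3n)/n^2$ by $0$, $n$ and $3n$ converge to $3u$, $-2u$ and $6u$. This sequence has three limits that are not characters, so the two duals are not homeomorphic.
\end{proof}

By Theorem~\ref{main}, a 1-connected nilpotent Lie group that is determined by its dual or its $C^*$-algebra within its own class is so determined among all locally compact groups. For instance, this applies to the Morita rigidity of the threadlike groups proved in \cite{BB-JTA}. We do not settle the question, discussed there, of whether the $C^*$-algebra determines every 1-connected nilpotent Lie group. Our results also leave the following questions open.

\begin{problem}
In Theorem~\ref{main}, do $G$ and $N$ have the same nilpotency class? Lemma~\ref{step} gives this for class at most two.
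\end{problem}

\begin{problem}
If $E$ is an exponential Lie group and $\Prim(G)\simeq\widehat E$, then $G$ is a 1-connected solvable Lie group by Proposition~\ref{nilp}. Must $G$ be exponential?
\end{problem}

\end{document}
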